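\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Opt}{\textnormal{\textsc{Opt}}}
\newcommand{\Single}{\textnormal{\textsc{Opt-Single}}}
\newcommand{\Det}{\textnormal{\textsc{Opt-DetMenu}}}
\newcommand{\Rnd}{\textnormal{\textsc{Opt-RndMenu}}}
\newcommand{\Lin}{\textnormal{\textsc{Opt-Linear}}}
\newcommand{\RndLin}{\textnormal{\textsc{Opt-RndMenuLinear}}}
\newcommand{\Bdd}{\textnormal{\textsc{Opt-Bounded}}}
\newcommand{\Profit}{\textnormal{\textsc{Profit}}}
\newcommand{\Rent}{\textnormal{\textsc{Rent}}}
\newcommand{\Hi}{\mathrm{Hi}}
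\newcommand{\Mid}{\mathrm{Mid}}
\newcommand{\Lo}{\mathrm{Lo}}
\allowdisplaybreaks

\title{The Power of Small Menus and Small Lotteries\\ in Contract Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When an agent has hidden actions and a private type, the principal's best mechanism is a menu whose items are lotteries over contracts. We determine how much profit she loses in the worst case if the menu may have only $M$ items and each lottery only $k$ contracts. With $T$ types and $n$ actions, the loss is a factor $\Theta(nT/\min(M,k))$ for every $M$ and every $k\le\min(n/2,T/4)$, whereas $M=T$ and $k=\min(n,T)+1$ lose nothing. In particular, randomized menus can beat all deterministic menus by a factor $\Theta(nT)$, already with three outcomes and one coin flip. The best previous separation was $\Omega(\min(n,T))$. We also answer the two open questions of Guruganesh et al.~(2023) on menus of randomized linear contracts. These menus can beat a single linear contract by a factor $\Theta(T)$ as soon as there are two non-null actions, and the worst-case gain from paying out more than the whole reward is a factor $\Theta(\log T)$.
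\end{abstract}

\section{Introduction}

A principal who hires an agent usually sees the result of the work but not the work itself. She therefore commits to a \emph{contract}, which ties the agent's pay to the outcome. Often she is also unsure whom she has hired: the agent has a private \emph{type}, which determines what his actions cost and what they produce. The first difficulty is called moral hazard and the second adverse selection. Insurance, procurement and employment typically involve both.

When both are present, one contract is no longer optimal. The principal can gain by letting the agent choose from a \emph{menu} \citep{GSW21}. She can gain again by making the items of the menu \emph{lotteries} over contracts \citep{ADT21,CMG22}. Nothing more elaborate is needed \citep{GHWX22}, and a nearly optimal menu of lotteries can be found in polynomial time \citep{CMG22}. However, with $T$ types and $n$ actions, this menu may list $T$ lotteries of about $n$ contracts each. It is natural to ask how much of this complexity pays for itself.

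\citet{GSWZ23} showed that both features can be worth more than any constant factor. Menus can beat single contracts by $\Omega(\max(n,\log T))$, and randomized menus can beat deterministic ones by $\Omega(\min(n,T))$. In the other direction, a single linear contract is always an $O(nT)$-approximation. This leaves the value of randomization undetermined. It also says nothing about mechanisms of intermediate size. To our knowledge, no better guarantee than $O(nT)$ was known for a menu with a limited number of items, or for lotteries with a limited number of contracts.

\subsection{Our results}

Let $\Opt_{M,k}$ be the best profit of a menu with at most $M$ items, each a lottery over at most $k$ contracts. Our main result gives the trade-off between these two parameters and profit. Throughout, $n$ counts non-null actions.

\begin{theorem}[Restatement of Theorems~\ref{thm:upper}, \ref{thm:k} and~\ref{thm:M}]\label{thm:main}
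Consider the supremum of $\Rnd/\Opt_{M,k}$ over all instances with $T$ types and $n$ actions.
\begin{enumerate}
\item If $k\le\min(n/2,T/4)$, then for every $M$ this supremum is $\Theta\big(nT/\min(M,k)\big)$.
\item If $k>\min(n,T)$ and $M<T/2$, it is $\Omega(nT/M)$ and $O(nT/M+\log T)$.
\end{enumerate}
\end{theorem}

So, in the worst case, menus and lotteries are complements. Either one alone improves on the guarantee of a linear contract by at most a constant. Together they improve on it by a factor of order $\min(M,k)$.

The upper bound is the less expected half. Contracts can lose money on some types, so the optimal profit may be a small difference between large gains and large losses. Keeping only the best items, or only the likeliest contracts, can then make the profit negative. We show that whenever a mechanism resists compression, the obstruction itself can be turned into a small profitable menu.

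The case $k=1$ settles the power of randomization.

\begin{corollary}\label{cor:det}
For $n\ge2$ and $T\ge4$, the worst-case ratio $\Rnd/\Det$ is $\Theta(nT)$. The lower bound needs only three outcomes and two menu items: a fixed contract, and a fair coin flip between two contracts.
\end{corollary}

With two outcomes the ratio is at most $T$, so three is the smallest possible number.

We next consider \emph{linear} contracts, which pay the agent a share $\alpha$ of the reward. \citet{GSWZ23} proved that menus of lotteries over shares gain at most a constant factor over a single share when $n=1$, and can gain $\Omega(T)$ when $n=\Theta(T)$. They asked how the gain depends on $n$ and on $T$ separately. It turns out that a second action already gives half of the largest possible gain.

\begin{theorem}[Restatement of Theorem~\ref{thm:linear}]
The worst-case ratio between a menu of randomized linear contracts and the best single linear contract lies between $T-(T-1)/n$ and $T$.
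\end{theorem}

They also found an example in which the principal gains about three percent by sometimes offering a share $\alpha>1$. They asked how large this gain can be, and how large a share is needed.

\begin{theorem}[Restatement of Theorem~\ref{thm:bounded}]
Restricting menus of randomized linear contracts to shares $\alpha\le1$ loses a factor of at most $1+\ln T$. Every cap on the shares that depends only on $n$ and $T$ can lose a factor $\Omega(\log T)$.
\end{theorem}

\subsection{Related work}

The hidden-action model goes back to \citet{Hol79} and \citet{GH83}, and \citet{DFT24} survey its algorithmic side. Our starting point is \citet{GSWZ23}, which builds on \citet{GSW21} and \citet{CMG22}. When the type only scales the agent's costs, \citet{CCLXZ25} obtain a tight $\Theta(n)$ gap between menus and single contracts. For assigning one task with binary effort and binary outcomes, \citet{BCM26} show that an optimal mechanism is deterministic. Menu size was introduced as a complexity measure for auctions by \citet{HN13}. \citet{BCC24} prove a tight menu-size trade-off in a different contracting model, where the party who takes the action designs the menu. Menus of randomized linear contracts are closely related to sequential screening with ex post participation constraints \citep{BCW20}.

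Several of our tools come from earlier work. Lemma~\ref{lem:discount} is the contract version of a scaling identity of \citet{CTT19}, which is implicit in \citet{BCKW10}. \citet{DRT21} mix a contract with the reward vector in order to repair approximate incentive compatibility. Lemma~\ref{lem:jumps} extends the analysis of linear contracts by \citet{DRT19}, and our lower bounds use their geometrically growing costs. Lemma~\ref{lem:select} adapts the standard relation between domination and independence in directed graphs; see \citet{ACGM13}. We take from \citet{GSW21} and \citet{GSWZ23} the idea of penalizing nonlinear contracts with types who collect payments without producing anything.

\section{Preliminaries}

We work in the general model of \citet{GSWZ23}, with type-dependent costs and an arbitrary prior. Type $t\in[T]$ has probability $\pi_t>0$ and actions $a\in\{0,1,\dots,n\}$. Action $a$ costs $c^{(t)}_a\ge0$ and induces a distribution $F^{(t)}_a$ over a finite set of outcomes. The principal's rewards for the outcomes form a vector $r\ge0$. The \emph{null action} $0$ is free and always leads to outcome $0$, whose reward is $r_0=0$. We write $y^+=\max(y,0)$.

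\paragraph{Single contracts}
A contract is a vector $x\ge0$ of payments, one for each outcome. It is convenient to absorb the prior into all amounts. The \emph{utility} and the \emph{welfare} of action $a$ for type $t$ are
\[
u_{t,a}(x)=\pi_t\big(F^{(t)}_a\cdot x-c^{(t)}_a\big),\qquad w_{t,a}=u_{t,a}(r).
\]
The agent takes a best response and obtains $U_t(x)=\max_a u_{t,a}(x)$. The function $U_t$ is convex, nondecreasing and nonnegative, and $U_t(0)=0$. Ties are broken in favor of the principal. Let $W_t(x)$ be the welfare of the chosen action. The principal's profit from type $t$ is $P_t(x)=W_t(x)-U_t(x)$.

\paragraph{Menus}
A \emph{lottery} $\gamma$ is a finitely supported distribution over contracts. The agent sees the realized contract before acting, so $U_t,W_t,P_t$ extend to lotteries by taking expectations. A \emph{menu} $\Gamma$ is a finite nonempty set of lotteries, called its \emph{items}. Type $t$ picks an item $\gamma^t$ that maximizes $U_t$, again breaking ties for the principal. Put
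\[
\Profit(\Gamma)=\sum_tP_t(\gamma^t),\qquad \Rent(\Gamma)=\sum_tU_t(\gamma^t).
\]
An \emph{$(M,k)$-menu} has at most $M$ items, each supported on at most $k$ contracts. The supremum of the profit over such menus is $\Opt_{M,k}$. Thus $\Single=\Opt_{1,1}$, $\Det=\Opt_{\infty,1}$ and $\Rnd=\Opt_{\infty,\infty}$.

\paragraph{Linear contracts}
The linear contract with share $\alpha\ge0$ is $x=\alpha r$. We write $\Lin$ for the best profit of one linear contract and $\RndLin$ for that of a menu of lotteries over linear contracts. We write $\Bdd$ for the latter when all shares must be at most $1$.

\subsection{Known upper bounds}

A linear contract earns an $\Omega(1/(nT))$ fraction of the maximum welfare, and an $\Omega(1/(n\log T))$ fraction if the prior is uniform and the costs are common to all types \citep{DRT19,GSW21}.

A linear contract with $\alpha\le1$ loses money on no type, and one with $\alpha>1$ earns money on no type. Hence $P_t(\alpha r)\le\Lin$ for all $t$ and $\alpha$, and so $\RndLin\le T\cdot\Lin$. With two outcomes the same bound holds for $\Rnd$. Indeed, a contract with $x_1\ge x_0$ is a linear contract plus a lump sum, and one with $x_1<x_0$ earns nothing positive.

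The bound $n+1$ in the next lemma is due to \citet{CMG22}. The same averaging argument shows that assuming finite support loses nothing.

\begin{lemma}\label{lem:exact}
For every menu there is a $(T,\min(n,T)+1)$-menu with at least the same profit.
\end{lemma}
\begin{proof}
In $\gamma^t$, replace all contracts under which $t$ takes the same action by their conditional mean. That action remains a best response. So $U_t$ is unchanged, $P_t$ does not fall, and by convexity no $U_s$ rises. At most $n+1$ contracts remain. Now maximize $P_t$ over the probabilities of these contracts, keeping $U_1,\dots,U_T$ fixed. This linear program has $T+1$ equality constraints, so some optimal solution has at most $T+1$ nonzero probabilities. In the menu of the $T$ resulting lotteries, each type weakly prefers his own.
\end{proof}

\section{Gaps between small menus and optimal menus}

This section proves one upper bound, which handles $M$ and $k$ together, and one lower bound for each parameter.

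\subsection{Upper bound for \texorpdfstring{$(M,k)$}{(M,k)}-menus}

\begin{theorem}\label{thm:upper}
For every instance and all $M,k\ge1$,
\[
\Rnd\le\Big(2\ln(2nT)+\frac{4(n+1)T}{k}+\frac{32(n+1)T}{M}\Big)\,\Opt_{M,k}.
\]
If $k>\min(n,T)$, the middle term can be omitted.
\end{theorem}

\paragraph{High-level idea}
For $0<\eta\le1$, define the \emph{discounted} contract
\[
x_\eta=(1-\eta)r+\eta x .
\]
It multiplies the amount $r-x$ that the principal keeps by $\eta$. We write $\gamma_\eta$ and $\Gamma_\eta$ for a lottery and a menu in which every contract is discounted. When $\eta$ is small, the agent's utility under $\gamma_\eta$ is close to the welfare he can generate. The difference $\Rent(\Gamma_\eta)-\Rent(\Gamma)$ therefore serves as a proxy for profit, and it can be converted into real profit at a logarithmic loss.

We shrink a menu by averaging contracts and deleting items. Neither operation raises $\Rent(\Gamma)$, so it suffices to preserve $\Rent(\Gamma_\eta)$. If averaging had to lose much of it, then some single contract would be very profitable. If deleting had to lose much of it, then a small menu could separate many types and charge each of them.

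\begin{lemma}\label{lem:discount}
For every menu $\Gamma$ and $0<\eta\le1$,
\[
\Rent(\Gamma_\eta)-\Rent(\Gamma)=\int_\eta^1\Profit(\Gamma_\lambda)\,\frac{d\lambda}{\lambda}.
\]
\end{lemma}
\begin{proof}
A strategy of a type consists of an item and an action for each contract in that item. Under $\Gamma_\lambda$, a fixed strategy gives the agent $w-\lambda q$ and the principal $\lambda q$, where $w$ and $q$ do not depend on $\lambda$. The type's rent is the upper envelope of these finitely many lines. So, for all but finitely many $\lambda$, the profit from the type equals $-\lambda$ times the derivative of his rent. Sum over types and integrate.
\end{proof}

The next lemma says that the multiples $\lambda x_\eta$ behave almost like linear contracts. In particular, they lose very little on any type.

\begin{lemma}\label{lem:safe}
Let $\eta\le1/2$, $z=x_\eta$ and $\lambda\in[0,1]$. If $a$ is a best response of type $t$ to $\lambda z$, then
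\[
P_t(\lambda z)\ \ge\ u_{t,a}(z)-U_t(\lambda z)-2\eta U_t(x)\ \ge\ -2\eta U_t(x).
\]
\end{lemma}
\begin{proof}
We have $u_{t,a}(z)\ge u_{t,a}(\lambda z)=U_t(\lambda z)\ge0$, which gives the second inequality. Since $u_{t,a}$ is affine,
\[
(1-\eta)w_{t,a}=u_{t,a}(z)-\eta u_{t,a}(x)\ge(1-\eta)u_{t,a}(z)-\eta U_t(x).
\]
Hence $w_{t,a}\ge u_{t,a}(z)-2\eta U_t(x)$. Finally, $P_t(\lambda z)\ge w_{t,a}-U_t(\lambda z)$.
\end{proof}

Write $S=\Single$. Under a discounted contract, the utilities of a type's actions cannot have large gaps.

\begin{lemma}\label{lem:jumps}
Let $\eta\le1/2$ and $\Delta(x)=S+2\eta\sum_sU_s(x)$. For every type $t$ and every $h$ with $0\le h<U_t(x_\eta)$, some action $a$ satisfies $h<u_{t,a}(x_\eta)\le h+\Delta(x)$.
\end{lemma}
\begin{proof}
Put $z=x_\eta$. Consider the set of $\lambda\in[0,1]$ at which some best response $a$ of $t$ to $\lambda z$ has $u_{t,a}(z)>h$. This set is closed and contains $1$. Take its least element $\lambda$ and a corresponding action $a$.

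For $\lambda'<\lambda$, any best response $b$ to $\lambda'z$ has $u_{t,b}(\lambda'z)\le u_{t,b}(z)\le h$. By continuity, $U_t(\lambda z)\le h$; if $\lambda=0$, this holds because $U_t(0)=0$. Now offer $\lambda z$ as a single contract. Applying Lemma~\ref{lem:safe} to every type gives $S\ge u_{t,a}(z)-h-2\eta\sum_sU_s(x)$.
\end{proof}

Take $x=r$ and apply the lemma repeatedly, first with $h=0$ and then with $h$ equal to the welfare of the last action found. Each step finds a new non-null action. Letting $\eta\to0$ recovers the known bound $\max_aw_{t,a}\le nS$. In particular, Theorem~\ref{thm:upper} is trivial if $S=0$, so assume $S>0$.

For the rest of this subsection, fix a menu $\Gamma$ with nonnegative profit and with choices $\gamma^t$. We may assume that $M$ and $k$ are finite. Set
\[
B=\Opt_{M,k}\ge S,\qquad \eta=\frac1{2nT}.
\]
The rent of $\Gamma$ is at most its welfare, which is at most $nTS$. Hence
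\begin{equation}\label{eq:smallrent}
2\eta\,\Rent(\Gamma)\le B .
\end{equation}
We first shrink the lotteries.

\begin{lemma}\label{lem:merge}
For each type $t$ there is a lottery $\mu^t$ on at most $k$ contracts such that
\[
U_s(\mu^t)\le U_s(\gamma^s)\ \text{ for all }s,\qquad U_t(\mu^t_\eta)\ge U_t(\gamma^t_\eta)-\frac{2(n+1)B}{k}.
\]
\end{lemma}
\begin{proof}
Let $K$ be a set of at most $k$ actions that includes the null action. Label each contract $x$ in $\gamma^t$ by an action in $K$ that maximizes $u_{t,a}(x_\eta)$. Replace the contracts with the same label by their conditional mean, and call the result $\mu^t$. By convexity, $U_s(\mu^t)\le U_s(\gamma^t)\le U_s(\gamma^s)$. By playing the labels, type $t$ obtains
\[
U_t(\mu^t_\eta)\ge U_t(\gamma^t_\eta)-\E_{x\sim\gamma^t}[\mathrm{loss}(x)],\qquad \mathrm{loss}(x)=U_t(x_\eta)-\max_{a\in K}u_{t,a}(x_\eta).
\]
If $k>n$, let $K$ contain all actions, so that the loss is zero. Otherwise choose the $k-1$ non-null actions of $K$ uniformly at random.

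Fix $x$ and an integer $j\ge1$, and write $\Delta=\Delta(x)$. If $j\Delta>U_t(x_\eta)$, the loss is below $j\Delta$ because $K$ contains the null action. Otherwise, Lemma~\ref{lem:jumps} with $h=U_t(x_\eta)-i\Delta$ for $i=1,\dots,j$ gives $j$ distinct actions of utility greater than $U_t(x_\eta)-j\Delta$. The loss reaches $j\Delta$ only if $K$ misses all of them. This is impossible if one of them is null, and otherwise it has probability $\binom{n-j}{k-1}/\binom n{k-1}$. Therefore
\[
\E_K[\mathrm{loss}(x)]\le\Delta\sum_{j\ge0}\Pr[\mathrm{loss}(x)\ge j\Delta]\le\Delta\sum_{j=0}^n\frac{\binom{n-j}{k-1}}{\binom n{k-1}}=\frac{n+1}{k}\,\Delta .
\]
By \eqref{eq:smallrent}, $\E_{x\sim\gamma^t}[\Delta(x)]\le S+2\eta\,\Rent(\Gamma)\le2B$. So some $K$ has the required expected loss.
\end{proof}

We now shrink the number of items. Put $\omega_{t,s}=U_t(\mu^s_\eta)$ and $\omega_t=\omega_{t,t}$. For $\delta>0$, say that $s$ \emph{serves} $t$ if $\omega_{t,s}\ge\omega_t-\delta$. Every type serves himself. Call a set $I$ of types \emph{$\delta$-separated} if $\omega_t>\delta$ for all $t\in I$ and no member of $I$ serves another member.

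\begin{lemma}\label{lem:separated}
If $I$ is $\delta$-separated and $|I|\le M$, then $|I|\le2(n+1)B/\delta$.
\end{lemma}
\begin{proof}
We build a menu with one item for each $t\in I$. Let $x$ be a contract in $\mu^t$ and let $z=x_\eta$. The function $\lambda\mapsto U_t(\lambda z)$ rises from $0$ to $U_t(z)$ on $[0,1]$, and it has at most $n+1$ linear pieces. Choose $\lambda^*$ with $U_t(\lambda^*z)=(1-\delta/\omega_t)U_t(z)$. On some linear piece $[\lambda,\lambda']\subseteq[\lambda^*,1]$, the function rises by at least $\delta U_t(z)/((n+1)\omega_t)$. If $a$ is a best response on this piece, then $u_{t,a}(z)-U_t(\lambda z)$ is at least that rise. Replace $z$ by $\lambda z$, and call the resulting lottery $\nu^t$. It has at most $k$ contracts.

Since $\lambda\ge\lambda^*$, we have $U_t(\nu^t)\ge\omega_t-\delta$. For any other $s\in I$, we have $U_t(\nu^s)\le\omega_{t,s}<\omega_t-\delta$. So $t$ picks $\nu^t$ from the menu $\{\nu^s:s\in I\}$. Lemma~\ref{lem:safe} and the bound $U_t(\mu^t)\le U_t(\gamma^t)$ give
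\[
P_t(\nu^t)\ge\frac{\delta}{n+1}-2\eta U_t(\gamma^t).
\]
In the same way, a type $s\notin I$ yields at least $-2\eta U_s(\gamma^s)$, whichever item he picks. The menu is an $(M,k)$-menu, so \eqref{eq:smallrent} gives $B\ge|I|\delta/(n+1)-B$.
\end{proof}

\begin{lemma}\label{lem:select}
Let $C=16(n+1)TB$. There is a nonempty set $J$ of at most $M$ types with
\[
\sum_t\max_{s\in J}\omega_{t,s}\ge\sum_t\omega_t-\frac CM .
\]
\end{lemma}
\begin{proof}
We grow $J$ from the empty set. Let $D_t=(\omega_t-\max_{s\in J}\omega_{t,s})^+$, where an empty maximum is $0$, and let $D=\sum_tD_t$. We claim that if $D>C/M$, then adding one type to $J$ lowers $D$ by at least $D^2/C$. Each such step either makes $D$ zero or raises $1/D$ by at least $1/C$. So $D\le C/M$ after at most $M$ steps, which proves the lemma. (If no step is needed, put any one type in $J$.)

To prove the claim, set $\delta=D/(2T)$ and give type $t$ the weight $e_t=(D_t-\delta)^+$. The total weight is at least $D/2$. Let $R=2(n+1)B/\delta=C/(4D)$, so that $R<M$. No $\delta$-separated set has more than $R$ members. Otherwise, a subset of size $\lfloor R\rfloor+1\le M$ would contradict Lemma~\ref{lem:separated}.

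Start with the set $X$ of types of positive weight. All of them have $\omega_t\ge D_t>\delta$. For $s\in X$, let $\mathrm{out}(s)$ be the weight of the types in $X$ that $s$ serves. Let $\mathrm{in}(s)$ be the weight of the types in $X$ that serve $s$. Since $\sum_{s\in X}e_s\,\mathrm{out}(s)=\sum_{s\in X}e_s\,\mathrm{in}(s)$, some $s\in X$ has $\mathrm{out}(s)\ge\mathrm{in}(s)$. Mark this $s$, and delete from $X$ every type that serves $s$ or is served by $s$. The deleted weight is at most $2\,\mathrm{out}(s)$. Repeat until $X$ is empty.

The marked types are $\delta$-separated, so there are at most $R$ rounds. Hence some marked type $s$ serves types of total weight at least $D/(4R)=D^2/C$. Adding $s$ to $J$ lowers $D_t$ by at least $e_t$ for every $t$ that $s$ serves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\Gamma'=\{\mu^s:s\in J\}$. Every $\Gamma'_\lambda$ is an $(M,k)$-menu, and $\Rent(\Gamma')\le\Rent(\Gamma)$ by Lemma~\ref{lem:merge}. So Lemma~\ref{lem:discount} gives
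\[
B\ln(1/\eta)\ge\Rent(\Gamma'_\eta)-\Rent(\Gamma).
\]
By keeping his actions unchanged, type $t$ obtains $U_t(\gamma^t_\eta)\ge U_t(\gamma^t)+(1-\eta)P_t(\gamma^t)$. Lemmas~\ref{lem:merge} and~\ref{lem:select} now give
\[
\Rent(\Gamma'_\eta)\ge\Rent(\Gamma)+(1-\eta)\Profit(\Gamma)-\frac{2(n+1)TB}{k}-\frac{16(n+1)TB}{M}.
\]
Combine the two displays and use $1-\eta\ge1/2$. If $k>\min(n,T)$, apply Lemma~\ref{lem:exact} to $\Gamma$ first and take $\mu^t=\gamma^t$. The term in $k$ then does not arise.
\end{proof}

When $k\le\min(n,T)$, we have $nT/k\ge\max(n,T)$, which absorbs the logarithm. When $M\le T$, the term $nT/M$ absorbs $\ln n$. This gives the upper bounds in Theorem~\ref{thm:main}.

\subsection{\texorpdfstring{$\Omega(nT/k)$}{Omega(nT/k)}-gap with three outcomes}

\begin{theorem}\label{thm:k}
Let $1\le k<d\le\min(n,T-2)$. There is an instance with three outcomes, $T$ types and $n$ actions in which
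\[
\Opt_{2,d}\ \ge\ \frac{d-k}{20d}\Big\lfloor\frac nd\Big\rfloor\Big\lfloor\frac{T-d}2\Big\rfloor\cdot\Opt_{\infty,k}.
\]
In particular, if $k\le\min(n/2,T/4)$, then $d=2k$ gives a gap of at least $nT/(1280k)$.
\end{theorem}

The choice $k=1$, $d=2$ gives Corollary~\ref{cor:det}. The choice $k=n-1$, $d=n$ shows that lotteries on $n-1$ contracts can lose an unbounded factor, although $n+1$ contracts always suffice. We describe the instance here and verify it in Appendix~\ref{app:k}.

\paragraph{Ladders}
Both of our lower bounds use the following building block. The prior is uniform, and the costs and the probabilities of non-null outcomes carry a small common factor $\varepsilon$ that makes all distributions valid. We measure amounts in units of $\varepsilon/T$. Unspecified actions are copies of the null action, and unspecified types have only such actions.

Fix $N\le T$, and let $L=5nT$ and $\Lambda_{t,i}=L^{2((i-1)N+t)}$. A \emph{ladder} is a group of $N$ types, numbered $1,\dots,N$. Each has the same number of \emph{rungs} $i=1,2,\dots$, at most $n$, as his non-null actions. The rungs satisfy
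\begin{equation}\label{eq:ladder}
w_{t,i}=\kappa i,\qquad u_{t,i}(x)-u_{t,0}(x)=(1-\theta(x))\,\kappa i-\beta(x)\,\Lambda_{t,i},
\end{equation}
where the constant $\kappa\in(0,1]$ and the real functions $\theta,\beta$ are common to the group. Thus $\theta$ is a tax rate on welfare, and $\beta$ controls how high the types climb.

The scales $\Lambda_{t,i}$ of different types interleave. This lets each type imitate the next one almost for free. As a result, no menu earns much from a ladder except through the tax.

\begin{lemma}\label{lem:ladder}
Under any menu, the total profit from a ladder is at most
\[
2+\sum_{t=1}^N\E_{x\sim\gamma^t}\big[\theta(x)^+\,W_t(x)\big].
\]
\end{lemma}

The proof is in Appendix~\ref{app:ladder}.

\paragraph{Construction of the $\Omega(nT/k)$-gap instance}
The outcomes $0,1,2$ have rewards $0,1,1$. We specify an action by its welfare $w$ and two \emph{exposures} $e_1,e_2$, setting
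\[
F_1=\varepsilon\,\frac{2e_1+e_2}3,\qquad F_2=\varepsilon\,\frac{e_1+2e_2}3,\qquad c=\varepsilon\,(e_1+e_2-w).
\]
A contract $x$ determines two \emph{prices},
\[
p_1=1+x_0-\frac{2x_1+x_2}3,\qquad p_2=1+x_0-\frac{x_1+2x_2}3 .
\]
The utility of the action exceeds that of the null action by $w-p_1e_1-p_2e_2$. Every pair $(p_1,p_2)\in[0,1/2]^2$ comes from a contract with $x_0=0$, namely $x_1=1-2p_1+p_2$ and $x_2=1+p_1-2p_2$.

Set $N=\lfloor(T-d)/2\rfloor$, $\ell=\lfloor n/d\rfloor$ and $\rho=2N\ell$. For $s\in[d+1]$, set
\[
f_s=\frac{d+1-s}d,\qquad H_s=L^{2(s-1)\ell N+1}.
\]
Define $\kappa$ by
\begin{equation}\label{eq:kappa}
\kappa d=\frac{d+1}2+\frac{d-k}{2d}.
\end{equation}
Then $\kappa\le1$, because $d\ge2$. The instance has two ladders $\mathcal A,\mathcal B$ and $d$ \emph{free riders}, listed in Table~\ref{tab:k}. All probabilities and costs are nonnegative, because $H_s\ge L>2\rho$.

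\begin{table}[ht]
\centering
\begin{tabular}{llccc}
\toprule
Type & Action & $w$ & $e_1$ & $e_2$\\
\midrule
$t\in[N]$ in ladder $\mathcal A$ & rung $i\in[d\ell]$ & $\kappa i$ & $\kappa i$ & $\Lambda_{t,i}$\\
$t\in[N]$ in ladder $\mathcal B$ & rung $i\in[d\ell]$ & $i$ & $\Lambda_{t,i}$ & $i$\\
Free rider $s\in[d]$ & first & $0$ & $-\rho f_s$ & $L$\\
 & second & $0$ & $H_s$ & $-\rho$\\
\bottomrule
\end{tabular}
\caption{The instance of Theorem~\ref{thm:k}. Ladder $\mathcal A$ satisfies \eqref{eq:ladder} with $(\theta,\beta)=(p_1,p_2)$. Ladder $\mathcal B$ satisfies it with $(\theta,\beta)=(p_2,p_1)$ and with $1$ in place of $\kappa$.}
\label{tab:k}
\end{table}

\paragraph{High-level idea}
Taxing $\mathcal A$ gives free rider $s$ a rent proportional to $f_s$, and these rents exceed the revenue from $\mathcal A$. Taxing $\mathcal B$ pays free rider $s$ whenever $\mathcal B$ climbs above rung $(s-1)\ell$, and this also costs more than it earns. However, a free rider can pick only one item. The principal profits if the two items offer each free rider the same rent, because she then collects two revenues and pays one set of rents.

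To match the decreasing profile $f_1,\dots,f_d$, the item for $\mathcal B$ must randomize over $d$ different heights. A lottery on $k$ contracts produces a profile with only $k$ steps. We chose $\kappa$ so that this mismatch cancels the gain.

\subsection{\texorpdfstring{$\Omega(nT/M)$}{Omega(nT/M)}-gap for menus with \texorpdfstring{$M$}{M} items}

\begin{theorem}\label{thm:M}
For $1\le M<T/2$, there is an instance with $T$ types and $n$ actions in which
\[
\Opt_{2M,1}\ge\frac{nT}{36M}\cdot\Opt_{M,\infty}.
\]
\end{theorem}

\paragraph{Construction of the $\Omega(nT/M)$-gap instance}
Besides the null outcome, there is a \emph{success} with reward $1$, and there are $2M$ \emph{signals} with reward $0$. There are $2M$ ladders, each with $N=\lfloor(T-1)/(2M)\rfloor$ types and $n$ rungs. In ladder $g$, rung $i$ of type $t$ costs $\varepsilon\Lambda_{t,i}$. It produces a success with probability $\varepsilon(\Lambda_{t,i}+i)$ and signal $g$ with probability $\varepsilon\Lambda_{t,i}$. One free rider has a free action that produces each signal with probability $\varepsilon MNn$.

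\paragraph{High-level idea}
Paying on signal $g$ reimburses the costs of ladder $g$ and extracts all its welfare. The free rider collects the worth of $M$ ladders, but only once. So the principal profits by serving $2M$ ladders with separate items, and she roughly breaks even with $M$ items. The proof is in Appendix~\ref{app:M}.

Theorems~\ref{thm:k} and~\ref{thm:M} give the lower bounds in Theorem~\ref{thm:main}. In its first part, use Theorem~\ref{thm:k} if $k\le M$ and Theorem~\ref{thm:M} otherwise.

\begin{remark}
Both lower bounds hold, up to constants, with costs that are common to all types and a nonuniform prior.
\end{remark}
\begin{proof}
Rung $i$ of type $t$ costs $\varepsilon L^{2t}L^{2(i-1)N}$ in every ladder. Divide this type's costs and probabilities of non-null outcomes by $L^{2t}$, and multiply his prior weight by $L^{2t}$. Rung costs become independent of $t$, and \eqref{eq:ladder} is unchanged up to the choice of unit. The free riders contribute at most $2n$ further costs. Give every type an action at each of these at most $3n$ costs, and let the new actions lead to the null outcome.
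\end{proof}

\section{Menus of randomized linear contracts}

The instances in this section have two outcomes and a uniform prior. We describe a share $\alpha$ by the \emph{price} $p=1-\alpha$. A type is given by a list of \emph{steps}, each with a value $v_j\le1$ and a slope $\sigma_j\ge0$, in decreasing order of value. Action $a$ yields reward $1$ with probability $\varepsilon\sum_{j\le a}\sigma_j$ and costs $\varepsilon\sum_{j\le a}\sigma_j(1-v_j)$.

In units of $\varepsilon/T$, the type's utility is $\sum_j\sigma_j(v_j-p)^+$. For $p\ge0$, the profit is $p\sum_{j:v_j\ge p}\sigma_j$. The \emph{unit step} at a value $v>0$ has slope $1/v$, so its utility is
\[
h_v(p)=(1-p/v)^+ .
\]
Unit steps at distinct powers of $1/L$, for any $L>1$, together yield a profit of at most $L/(L-1)$ at any one price.

\subsection{\texorpdfstring{$\Omega(T)$}{Omega(T)}-gap with two non-null actions}

\begin{theorem}\label{thm:linear}
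Over instances with $T$ types and $n$ actions, the supremum of $\RndLin/\Lin$ lies between $T-(T-1)/n$ and $T$. The lower bound uses only shares $\alpha\le1$.
\end{theorem}
\begin{proof}
The upper bound was noted in the preliminaries, and the lower bound is trivial for $n=1$. Let $n\ge2$, fix a small $\delta>0$, and let $L\to\infty$. Hand out unit steps at the values $L^{-1},L^{-2},\dots,L^{-nT}$, in this order. First give $n-1$ \emph{high} steps to each of the types $T,T-1,\dots,1$. Then give one \emph{low} step to each of the types $1,2,\dots,T$. Let $v_t$ be the value of type $t$'s low step. Every single linear contract earns at most $L/(L-1)$.

Put $q=1-1/n$. Item $1$ is the price $(1-\delta)v_1$. For $t\ge2$, item $t$ is the price $(1-\delta)v_t$ with probability $q$, and otherwise the largest value of type $t-1$. The utility of type $t$ is as follows.
\begin{itemize}
\item From item $t$ he gets at least $n-1+q\delta-o(1)$, since its prices are below all his high values by a factor of at least $L$.
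\item From an item $s<t$ he gets at most $n-1$, since its prices exceed $v_t$.
\item From an item $s>t$ he gets at most $qn=n-1$, since with probability $1-q$ its price is at least his largest value.
\end{itemize}
So every type picks his own item. The low steps alone yield a profit of $(1-\delta)(1+(T-1)q)$. Let $\delta\to0$.
\end{proof}

\subsection{Bounded and unbounded shares}

\begin{theorem}\label{thm:bounded}
In every instance, $\RndLin\le(1+\ln T)\,\Bdd$. Conversely, for every integer $J\ge1$ and every $\bar\alpha\ge1$, there is an instance with $T=J2^J$ types and $O(4^J)$ actions in which $\RndLin$ is at least $J/50$ times the profit of any menu of randomized linear contracts with shares at most $\bar\alpha$.
\end{theorem}

\begin{proof}[Proof of the upper bound]
Given a menu $\Gamma$ of randomized linear contracts, form $\Gamma'$ by replacing each share $\alpha$ with $\min(\alpha,1)$. Then $\Rent(\Gamma')\le\Rent(\Gamma)$. Let $\eta=1/T$. For $x=\alpha r$ with $\alpha\le1$, we have
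\[
U_t(x_\eta)\ge W_t(x)-\eta P_t(x)\ge W_t(x)-\eta\,\Lin .
\]
A contract $x$ with $\alpha>1$ is replaced by $r$, and $U_t(r)\ge W_t(x)$. Summing over types gives $\Rent(\Gamma'_\eta)\ge\Rent(\Gamma)+\Profit(\Gamma)-\Lin$. Every $\Gamma'_\lambda$ uses only shares in $[0,1]$. So Lemma~\ref{lem:discount} gives $\Profit(\Gamma)\le\Lin+(\ln T)\,\Bdd$.
\end{proof}

\paragraph{Construction of the $\Omega(\log T)$-gap instance}
Let $G=2^J$. Cut the sequence $2^{-1},2^{-2},\dots$ into consecutive windows of $2G+1$ values, and keep the first $G$ windows. Let $v_g$ be the middle value of window $g$, and let $\Mid_g=h_{v_g}$. Let $\Hi_g$ be the average of $h_v$ over the $G$ larger values of the window, and $\Lo_g$ the average over the $G$ smaller values. For $p\ge0$, define
\[
\Phi=\sum_g(\Hi_g+\Lo_g),\qquad\psi_g=\Hi_g-\Lo_g,\qquad y_g=\Hi_g-\Mid_g .
\]
The types are the pairs $(g,j)\in[G]\times[J]$. Type $(g,j)$ has utility $2^jV_{g,j}$, where
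\begin{equation}\label{eq:V}
V_{g,j}=\Phi+2^{-j}\psi_g-y_g .
\end{equation}
This is a nonnegative combination of unit steps. The step at $v_g$ has coefficient $1$, and every other step has coefficient at most $1/G$. Also $V_{g,j}(0)=2G$.

We add two more steps to each $V_{g,j}$. The first has value $0$, and its slope is chosen so that all the $V_{g,j}$ have the same total slope $Q$. For the second, number the types $t=1,\dots,T$ and take $K$ large, with $K^2>\bar\alpha$. Type $t$ gets a \emph{subsidy step} of slope $K^t$ and value $1-K^{2t}$.

\paragraph{High-level idea}
The common term $\Phi$ acts like money that the principal can hand out but cannot collect. With capped shares, each group $g$ then reduces to selling one item to a buyer with value $2^{-j}$ and weight $2^j$. Such a sale earns $O(1)$. The subsidy steps let the principal make a rare, huge payment that is useful to only one type. Payments of this kind also explain why optimal menus may fail to exist \citep{CMG22}. Here they give each type a personal discount, so that each group yields $\Omega(J)$. The proof is in Appendix~\ref{app:bounded}.

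\medskip
Some cases remain open. For $\min(n/2,T/4)<k\le\min(n,T)$, which includes $n=k=1$, our lower bounds do not always match Theorem~\ref{thm:upper}. We do not know whether the additive logarithm in Theorem~\ref{thm:main} is needed. The lower bounds of this section use type-dependent costs, and the one in Theorem~\ref{thm:bounded} uses many actions.

\begin{quote}
\textbf{Open Question:} What is the trade-off between $M$, $k$ and profit when the prior is uniform and the costs are also common to all types?
\end{quote}

\appendix
\section{Omitted proofs}

\subsection{Proof of Lemma~\ref{lem:ladder}}\label{app:ladder}

\begin{proof}
Let $t^-=t-1$ for $t>1$, and let $1^-=N$. Type $t^-$ weakly prefers his own item to $\gamma^t$. Reindexing the utilities cyclically, the profit from the ladder is therefore at most
\[
\sum_t\big(W_t(\gamma^t)-U_{t^-}(\gamma^t)\big).
\]
Since $Nn\le L^2$, it suffices to show that for every contract $x$,
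\begin{equation}\label{eq:imitate}
W_t(x)-U_{t^-}(x)\le\theta^+W_t(x)+\frac n{L^2}+\one[t=1],
\end{equation}
where $\theta=\theta(x)$. If $t$ takes the null action, or if $\theta\ge1$, this follows from $U_{t^-}\ge0$. So suppose that $\theta<1$ and $t$ takes rung $i$. He weakly prefers it to the null action, so $\beta(x)\Lambda_{t,i}\le(1-\theta)\kappa i$.

If $t>1$, then $\Lambda_{t-1,i}=\Lambda_{t,i}/L^2$. Using $u_{t-1,0}(x)\ge0$, rung $i$ gives type $t-1$ at least
\[
(1-\theta)\,\kappa i\,(1-L^{-2})\ge(1-\theta^+)\kappa i-n/L^2 .
\]
If $t=1$ and $i=1$, then $W_t(x)\le1$. If $t=1$ and $i\ge2$, then $\Lambda_{N,i-1}=\Lambda_{1,i}/L^2$. So rung $i-1$ gives type $N$ at least
\[
(1-\theta)\,\kappa\,(i-1-i/L^2)\ge(1-\theta^+)\kappa i-1-n/L^2 .
\]
In each case \eqref{eq:imitate} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:k}}\label{app:k}

\begin{proof}
We use the following relations between the scales:
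\begin{equation}\label{eq:scales}
\Lambda_{t,i}\ge LH_s\ \text{ if } i>(s-1)\ell,\qquad \Lambda_{t,i}\le H_{s}/L\ \text{ if } i\le(s-1)\ell .
\end{equation}
Free riders generate no welfare, so the profit from a free rider is minus his utility. Unspecified types never yield a positive profit.

\medskip\noindent\textbf{Soundness.}
Consider any menu whose lotteries have at most $k$ contracts. We show that its profit is at most $5$.

Let $\bar p$ be the maximum, over $t\in\mathcal A$, of $\E_{\gamma^t}\big[p_1^+\,\one[t\text{ takes a rung}]\big]$. By Lemma~\ref{lem:ladder}, ladder $\mathcal A$ yields at most $2+N\ell\,\kappa d\,\bar p$. Suppose that a type in $\mathcal A$ takes rung $i$ under a contract with $p_1>0$. Then $p_2\Lambda_{t,i}\le n$, and so $Lp_2\le n/L$. Under this contract, the first action of free rider $s$ gives him at least $\rho f_sp_1-n/L$. Under every other contract he gets at least $0$. By picking the item that attains $\bar p$, he secures $\rho f_s\bar p-n/L$.

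Next choose $t\in\mathcal B$ to maximize $\E_{\gamma^t}[p_2^+W_t]$. For $s\in[d+1]$, set
\[
b_s=\E_{x\sim\gamma^t}\big[p_2^+\,\one[W_t(x)>(s-1)\ell]\big].
\]
Then $b_{d+1}=0$ and $\E_{\gamma^t}[p_2^+W_t]\le\ell\sum_{s\le d}b_s$. So ladder $\mathcal B$ yields at most $2+N\ell\sum_{s\le d}b_s$. Suppose that $t$ takes a rung $i>(s-1)\ell$ under a contract with $p_2>0$. Then $p_1\Lambda_{t,i}\le n$, and \eqref{eq:scales} gives $H_sp_1\le n/L$. By picking $\gamma^t$ and using his second action under these contracts, free rider $s$ secures $\rho b_s-n/L$.

Free rider $s$ therefore has utility at least $\rho\max(b_s,\bar pf_s)-n/L$. We have $\rho=2N\ell$, $dn\le L$ and $\sum_{s\le d}f_s=(d+1)/2$. Using the identity $b-2\max(b,c)=-c-|b-c|$ and then \eqref{eq:kappa}, the total profit is at most
\[
5+N\ell\Big(\kappa d\,\bar p+\sum_{s\le d}\big(b_s-2\max(b_s,\bar pf_s)\big)\Big)
=5+N\ell\Big(\frac{d-k}{2d}\,\bar p-\sum_{s\le d}|b_s-\bar pf_s|\Big).
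\]
Each contract in $\gamma^t$ contributes to at most one of the differences $b_s-b_{s+1}$. So $b_s=b_{s+1}$ for at least $d-k$ indices $s\in[d]$. For each such index,
\[
|b_s-\bar pf_s|+|b_{s+1}-\bar pf_{s+1}|\ge\bar p\,(f_s-f_{s+1})=\bar p/d .
\]
Sum these inequalities. Each term appears at most twice, and the term with index $d+1$ is zero. Thus $\sum_{s\le d}|b_s-\bar pf_s|\ge(d-k)\bar p/(2d)$, and the profit is at most $5$.

\medskip\noindent\textbf{Completeness.}
We offer two items, and all their contracts have $x_0=0$. The first item is the contract with prices $(1/2,0)$. The second draws $j\in[d]$ uniformly and offers the prices $(\rho/H_{j+1},1/2)$.

A type in $\mathcal A$ gets zero from the second item, since every rung has negative utility there. He picks the first item and takes the top rung, which yields a profit of $\kappa d\ell/2$.

A type in $\mathcal B$ likewise gets zero from the first item. Under contract $j$ of the second item, \eqref{eq:scales} shows that rung $j\ell$ gives him at least $j\ell/2-\rho/L>(j\ell-1)/2$. This beats every lower rung and the null action. So he picks the second item and yields at least $j\ell/2$ under contract $j$. The average over $j$ is $\ell(d+1)/4$.

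Free rider $s$ gets $\rho f_s/2$ from the first item. Under contract $j$ of the second item, his first action has negative utility. His second action has utility $\rho/2-\rho H_s/H_{j+1}$, which is negative if $j<s$ and at most $\rho/2$ otherwise. Since $\Pr[j\ge s]=f_s$, this item also gives him at most $\rho f_s/2$.

The total profit is at least
\[
\frac{N\ell\,\kappa d}2+\frac{N\ell(d+1)}4-\frac{\rho(d+1)}4=\frac{N\ell(d-k)}{4d}.
\]
Dividing by $5$ proves the first claim. For $d=2k\le\min(n,T/2)$, we have $N\ge T/8$ and $\ell\ge n/(4k)$, which gives the second.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:M}}\label{app:M}

\begin{proof}
Write $x_*$ for the payment on a success and $x_g$ for the payment on signal $g$. Ladder $g$ satisfies \eqref{eq:ladder} with
\[
\kappa=1,\qquad\theta=1-(x_*-x_0),\qquad\beta=\theta-(x_g-x_0).
\]

\noindent\textbf{Soundness.}
Let $\Gamma$ have at most $M$ items. If a type in ladder $g$ takes rung $i$ and $\theta>0$, then $\beta\Lambda_{t,i}\le n$. Hence $\theta\le x_g+n/L^2$. By Lemma~\ref{lem:ladder} and $Nn^2\le L^2$, ladder $g$ yields at most
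\[
3+n\sum_{t=1}^N\E_{\gamma^t}[x_g]\le3+Nn\sum_{\gamma\in\Gamma}\E_\gamma[x_g].
\]
Together, the $2M$ ladders yield at most $6M+MNn\max_{\gamma\in\Gamma}\E_\gamma\big[\sum_gx_g\big]$. The free rider generates no welfare, and his utility is at least the second term. So $\Profit(\Gamma)\le6M$.

\medskip\noindent\textbf{Completeness.}
For each $g$, offer the contract that pays $1$ on signal $g$ and nothing otherwise. Under this contract, every rung of ladder $g$ has utility zero, and every rung of another ladder has negative utility. As ties favor the principal, each ladder type picks his own contract and takes the top rung, which yields $n$. The free rider receives $MNn$. The profit is $2MNn-MNn=MNn$.

The gap is therefore at least $Nn/6$. Finally, $N\ge(T-1)/(4M)\ge T/(6M)$, because $T\ge3$.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:bounded}}\label{app:bounded}

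\begin{proof}
We extend functions of the price to lotteries by taking expectations. Amounts for type $(g,j)$ are stated before multiplication by his weight $2^j$.

\medskip\noindent\textbf{Soundness.}
Consider a menu with shares at most $\bar\alpha$, so that no subsidy step is ever taken. At prices $p<0$, every type has utility $2G-Qp$. Define $\Phi(p)=2G-Qp$ and $\psi_g(p)=y_g(p)=0$ there. Then \eqref{eq:V} holds at all available prices.

For $p\ge0$, we have $1\ge\Hi_1\ge\Mid_1\ge\Lo_1\ge\Hi_2\ge\dots\ge0$. So at all prices,
\[
0\le\psi_g\le1,\qquad y_g\ge0,\qquad\sum_gy_g\le1 .
\]
For $0\le p\le v_g$, we have $\Hi_g(p)\ge1-p/(2v_g)$, and so $y_g(p)\ge p/(2v_g)$. Hence the step at $v_g$ yields a profit of at most $2y_g(p)$. The other steps together yield at most $2/G$, and negative prices yield no positive profit. So the profit from type $(g,j)$ is always at most $2y_g+2/G$.

Let $\gamma^*$ be an item that maximizes $\Phi$. Fix $g$, and let $\gamma_j$ be the item of type $(g,j)$. Put
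\[
q_j=\psi_g(\gamma_j),\qquad\tau_j=y_g(\gamma_j)-y_g(\gamma^*)+\Phi(\gamma^*)-\Phi(\gamma_j),\qquad q_{J+1}=\tau_{J+1}=0 .
\]
Then $V_{g,i}(\gamma_j)=\Phi(\gamma^*)-y_g(\gamma^*)+2^{-i}q_j-\tau_j$. Type $(g,j)$ weakly prefers $\gamma_j$ to $\gamma_{j+1}$ if $j<J$, and to $\gamma^*$ if $j=J$. In both cases, $\tau_j-\tau_{j+1}\le2^{-j}(q_j-q_{j+1})$. As in the single-item argument of \citet{Mye81}, summation by parts gives
\[
\sum_j2^j\tau_j=\sum_j(2^{j+1}-2)(\tau_j-\tau_{j+1})\le\sum_j(2-2^{1-j})(q_j-q_{j+1})=\sum_j2^{1-j}q_j\le2 .
\]
We have $y_g(\gamma_j)\le\tau_j+y_g(\gamma^*)$ and $\sum_j2^j\le2G$. So group $g$ yields at most
\[
2\big(2+2G\,y_g(\gamma^*)\big)+4=8+4G\,y_g(\gamma^*).
\]
Summing over $g$, the profit is at most $12G$.

\medskip\noindent\textbf{Completeness.}
Let $\nu_g$ be the lottery that offers the price $v_g$ with probability $1/2$, the price $0$ with probability $1/2-\Phi(v_g)/(4G)$, and the price $1$ otherwise. Since $\Phi(0)=2G$ and $\Phi(1)=0$, we have $\Phi(\nu_g)=G$ for every $g$. All the functions $\psi_g$ and $y_g$ vanish at the prices $0$ and $1$.

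At the price $v_g$, type $(g,j)$ has utility $\Phi(v_g)-(1-2^{-j})\Hi_g(v_g)$ and yields a profit of at least $1$. So under $\nu_g$ his utility is at most $G$, and his welfare is at least $G+2^{-j-1}$. Under $\nu_{g'}$ with $g'<g$, his utility is exactly $G$. For $g'>g$, we have $\psi_g(v_{g'})\le1-\Lo_g(v_{g'})\le1/2$. So no lottery $\nu_{g'}$ gives him more than $G+2^{-j-2}$.

Fix a small $\delta>0$. For the type $(g,j)$ numbered $t$, let
\[
s_t=G+2^{-j-2}+\delta-V_{g,j}(\nu_g)>0 .
\]
His item offers the share $K^{2t+1}$ with probability $s_tK^{-3t-1}$, and otherwise draws from $\nu_g$. Consider the contribution of this rare share to expected utilities as $K\to\infty$.
\begin{itemize}
\item The steps other than subsidy steps contribute $O(K^{-t})$ for every type.
\item The subsidy step of a type $t'>t$ is not taken, since $K^{2t'}>K^{2t+1}$.
\item The subsidy step of a type $t'<t$ contributes $O(K^{t'-t})$.
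\item The subsidy step of type $t$ contributes $s_t+o(1)$.
\end{itemize}
When type $t$ picks this item, the rare share costs the principal $s_t+o(1)$ in expectation.

So for large $K$, type $(g,j)$ gets $G+2^{-j-2}+\delta+o(1)$ from his own item, and he strictly prefers it to all others. The profit from him is at least $2^{-j-2}-\delta-o(1)$. Multiplying by $2^j$ and summing, the total profit is at least $GJ/4-2G^2\delta-o(1)$. For small $\delta$ and large $K$, this exceeds $(J/50)\cdot12G$.
\end{proof}

\end{document}
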